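\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[1]{\textbf{#1}}

\begin{document}

\title[Real principal left ideals]{A classification of the real principal left ideals in a free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated left ideal of the free $*$-algebra $\R\langle x,x^*\rangle$ is the vanishing ideal of its zero set exactly when it is real. Cimpri\v c, Helton, Klep, McCullough and Nelson determined which homogeneous polynomials generate real left ideals, and showed that their description fails without homogeneity.

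This paper solves the problem for all polynomials. A nonzero $p$ generates a non-real left ideal if and only if it has a left factor which is the continuant of a Hessenberg matrix $A$ with nonconstant diagonal entries such that $A+A^*$ is a nonzero sum of squares. These matrices are given by free parameters. Their size is at most $\deg p$, and in two or more variables this bound is attained in every degree. The proof is a Euclidean algorithm for the equation $q^*p+p^*q=\sum s_j^*s_j$. We also give a factorization criterion for arbitrary left ideals, and list the non-real quadratics in any number of variables.
\end{abstract}

\maketitle

\section{Introduction}

We first recall what real ideals are and what is known about them. The main results follow in Subsection \ref{sec:main}.

\subsection{Zero Sets and Real Ideals}

Let $F=\R\langle x,x^*\rangle$ be the free algebra on the $2g$ \df{letters} $x_1,\dots,x_g,x_1^*,\dots,x_g^*$, with its natural involution. The involution extends to matrices over $F$ by $(A^*)_{ij}=(A_{ji})^*$, and $K$ is \df{antisymmetric} if $K^*=-K$. Elements of $F^N$ are columns, so a \df{sum of squares} is a polynomial $s^*s$ with $s\in F^N$ for some $N$.

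The \df{zero set} of a left ideal $I\subseteq F$ consists of all pairs $(X,v)\in(\R^{n\times n})^g\times\R^n$, $n\geq1$, such that $p(X)v=0$ for every $p\in I$. If $I$ contains every polynomial vanishing on its zero set, it has the \df{left Nullstellensatz property}. The ideal $I$ is \df{real} if, for all $N$ and $s\in F^N$,
\[
s^*s\in I+I^*\quad\Longrightarrow\quad s\in I^N .
\]

\begin{theorem}[{\cite[Theorem 1.6]{CHMN}}]\label{thm:nss}
For finitely generated left ideals of $F$, the left Nullstellensatz property is equivalent to being real.
\end{theorem}

Cimpri\v c, Helton, Klep, McCullough and Nelson \cite{CHKMN} asked which left ideals are real. They answered this for monomial ideals and for homogeneous principal ideals.

\begin{theorem}[{\cite[Theorem 1.5(1)]{CHKMN}}]\label{thm:old}
For homogeneous $p\neq0$, the ideal $Fp$ is non-real exactly when $p=(\sigma+k)f$ for a nonconstant sum of squares $\sigma$, an antisymmetric $k$ and some $f\in F$.
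\end{theorem}

Without homogeneity there are further non-real generators \cite[Example 3.16]{CHKMN}. The same paper gives two sufficient conditions for non-reality and a semidefinite program that tests a given $p$. It settles sums of an analytic and an antianalytic polynomial, as well as univariate quadratics, and its Section 4 expresses the hope for a general description.

Since then Nelson \cite{Nel} has extended Theorem \ref{thm:nss} to submodules of free modules and improved the algorithm for the real radical. Klep, Pascoe and Vol\v ci\v c \cite{KPV} characterized the linear pencils that have full rank at all self-adjoint tuples. Cimpri\v c \cite{Cim} recently studied decompositions of real submodules into real prime and real maximal ones. To our knowledge, no description of the generators of all non-real principal ideals has been given.

\subsection{Main Results}\label{sec:main}

Call a square matrix $A$ over $F$ \df{accretive} if $A+A^*=C^*C$ for some matrix $C$ over $F$, and \df{lossy} if in addition $C\neq0$. The factor $\sigma+k$ in Theorem \ref{thm:old} is a lossy matrix of size one. Larger lossy matrices account for all remaining cases.

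\subsubsection*{Principal ideals}
A \df{Routh matrix} of size $n$ is an accretive matrix
\[
A=\begin{bmatrix}
a_{11}&-1&&0\\
a_{21}&a_{22}&\ddots&\\
\vdots&&\ddots&-1\\
a_{n1}&a_{n2}&\cdots&a_{nn}
\end{bmatrix}
\]
whose diagonal entries are nonconstant. Its \df{continuant} is $[A]=e_n$, where
\begin{equation}\label{eq:cont}
e_0=1,\qquad e_i=a_{i1}e_0+a_{i2}e_1+\dots+a_{ii}e_{i-1}.
\end{equation}
For commuting entries this is the determinant. In sizes $1$, $2$ and $3$ it equals
\[
a_{11},\qquad a_{22}a_{11}+a_{21},\qquad a_{33}a_{22}a_{11}+a_{33}a_{21}+a_{32}a_{11}+a_{31}.
\]

\begin{theorem}\label{thm:main}
Let $p\in F$ be nonzero. The left ideal $Fp$ is non-real if and only if
\begin{equation}\label{eq:main}
p=[A]\,f
\end{equation}
for a lossy Routh matrix $A$ and some $f\in F$. In such a factorization $\deg p=\deg f+\sum_i\deg a_{ii}$, so $A$ has size at most $\deg p$.
\end{theorem}

No equations have to be solved to write down all Routh matrices. If $c_1,\dots,c_n\in F^N$ are the columns of $C$, then $A+A^*=C^*C$ says that
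\begin{equation}\label{eq:param}
a_{ii}=\tfrac12c_i^*c_i+k_i,\qquad a_{i,i-1}=c_i^*c_{i-1}+1,\qquad a_{ij}=c_i^*c_j\quad(j<i-1)
\end{equation}
with antisymmetric $k_i$. The \df{parameters} $(c_i,k_i)$ are arbitrary, except that each $a_{ii}$ must be nonconstant, and $A$ is lossy when some $c_i\neq0$. Thus Theorem \ref{thm:main} lists all principal left ideals without the left Nullstellensatz property.

The bound on the size is optimal.

\begin{theorem}\label{thm:sharp}
Let $g\geq2$ and $d\geq1$. There is an irreducible $p$ of degree $d$ such that $Fp$ is non-real and $A$ has size $d$ in every factorization \eqref{eq:main}.
\end{theorem}

Both theorems are proved in Section \ref{sec:principal}.

\subsubsection*{Arbitrary left ideals}
A \df{pencil} is a matrix $A=A_0+\sum_zA_zz$, where $z$ runs over the letters and the coefficients are real matrices. Call it \df{nondegenerate} if $\bigcap_z\ker A_z=0$. The lossy pencils are the sums $S+K$ of a nonzero positive semidefinite real matrix and an antisymmetric pencil.

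\begin{theorem}\label{thm:all}
Let $I$ be a proper left ideal, not necessarily finitely generated, and let $\cB$ be its reduced left Gr\"obner basis for a degree-lexicographic order. Then $I$ is non-real if and only if there are a nondegenerate lossy pencil $A$ and a column $f$ of linearly independent polynomials such that all entries of $Af$ lie in the real span of $\cB$.
\end{theorem}

This is less explicit than Theorem \ref{thm:main}, and the size of $A$ is no longer controlled by the degree alone. The proof, in Section \ref{sec:all}, is close in spirit to the chip spaces of \cite{Nel} and the constant multipliers of \cite[Section 2]{KPV}. For ideals that are not finitely generated, the left Nullstellensatz property is stronger than reality \cite[Example 2.2]{CHKMN}, and we do not characterize it.

\subsubsection*{A Euclidean algorithm}
The tool behind Theorem \ref{thm:main} is developed in Section \ref{sec:euclid}. It finds all solutions of $\sum_i(q_i^*p_i+p_i^*q_i)=s^*s$. Its ingredients have classical models. Continuants over free algebras and reduction by leading terms belong to Cohn's theory \cite[Chapter 2]{Coh}. Division with antisymmetric quotients is Routh's stability algorithm; see \cite{Wal,Bar}. The translations we use are Eichler transformations, which also drive the continued fractions on the Heisenberg group of Lukyanenko and Vandehey \cite{LV}. The point here is that positivity makes division with remainder possible in $F$, where it usually is not.

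\subsubsection*{Generators of small degree}
In Section \ref{sec:small} we show that the non-real quadratics, in any number of variables, form three explicit families. For quartics, deciding whether a given polynomial has the form \eqref{eq:main} already encodes semidefinite feasibility in a ball.

\section{A Euclidean Algorithm}\label{sec:euclid}

In this section we study the equation
\begin{equation}\label{eq:sol}
Q^*P+P^*Q=s^*s,\qquad P=(p_i)\in F^m,\quad Q=(q_i)\in F^m,\quad s\in F^N.
\end{equation}
A triple $(P,Q,s)$ satisfying it is called a \df{solution}.

Put $\deg0=-\infty$. The degree of a matrix is the largest degree of an entry, and $a'$ denotes the homogeneous part of highest degree of $a\neq0$. For a word $w$, let $\partial_w$ be the linear map that sends each word $wu$ to $u$ and all other words to $0$. We use two standard facts.

\begin{enumerate}[(F1)]
\item For $s\in F^N$ we have $\deg(s^*s)=2\deg s$. Indeed, if $w$ is a longest word in $s$, then $w^*w$ has a positive coefficient in $s^*s$.
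\item If $q_1,\dots,q_m$ are homogeneous and none lies in the left ideal generated by the others, then they are \df{left independent}: $\sum_j b_jq_j=0$ forces all $b_j=0$. Otherwise take a nontrivial homogeneous relation, a nonzero $b_i$ of least degree and a word $w$ of $b_i$. Then $\sum_j(\partial_wb_j)q_j=0$, and $\partial_wb_i$ is a nonzero scalar.
\end{enumerate}

\subsection{Translations}

For $C\in F^{N\times m}$ and antisymmetric $K\in F^{m\times m}$, define the \df{translation}
\[
E_{C,K}(P,Q,s)=\big(P+(\tfrac12C^*C+K)Q+C^*s,\ Q,\ s+CQ\big).
\]
It adds $Q^*C^*CQ+Q^*C^*s+s^*CQ$ to both sides of \eqref{eq:sol}, so it maps solutions to solutions. A direct computation gives
\[
E_{C,K}E_{B,L}=E_{B+C,\;K+L+\frac12(C^*B-B^*C)}.
\]
Hence the translations form a group, and $E_{C,K}^{-1}=E_{-C,-K}$.

\begin{lemma}\label{lem:step}
Let $(P,Q,s)$ be a solution with $Q\neq0$ and $\deg q_i\leq\deg p_i$ for all $i$. Let $\Lambda$ be the set of indices at which $\deg p_i+\deg q_i$ takes its maximum $\delta$. If the $q_i'$, $i\in\Lambda$, are left independent, then some translation lowers the degree of $p_i$ for each $i\in\Lambda$ and fixes the other $p_i$.
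\end{lemma}

\begin{proof}
By (F1), $\deg s\leq\delta/2$. Let $\hat s$ be the part of $s$ of degree $\delta/2$, which is $0$ for odd $\delta$. Put $\hat P=(p_i')_{i\in\Lambda}$ and $\hat Q=(q_i')_{i\in\Lambda}$. The part of \eqref{eq:sol} of degree $\delta$ is
\begin{equation}\label{eq:top}
\hat Q^*\hat P+\hat P^*\hat Q=\hat s^*\hat s .
\end{equation}
Let $J$ be the left ideal generated by the entries of $\hat Q$. We claim that it contains the entries of $\hat s$ and $\hat P$.

Let $H_j$ be the span of the words of length $j$, so that $H_{i+j}=H_i\otimes H_j$. With $\ell=\lfloor\delta/2\rfloor$ we have $\deg q_i\leq\ell\leq\deg p_i$ for $i\in\Lambda$. In particular,
\[
J\cap H_j=H_{j-\ell}\otimes(J\cap H_\ell)\qquad(j\geq\ell).
\]
Choose a linear map $\pi\colon H_\ell\to H_\ell$ with kernel $J\cap H_\ell$. On $H_j$, $j\geq\ell$, the map $\rho=\mathrm{id}\otimes\pi$ acts on the last $\ell$ letters and has kernel $J\cap H_j$. The map $\lambda(a)=\rho(a^*)^*$ acts on the first $\ell$ letters, so it commutes with $\rho$ on $H_\delta$.

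Now $\lambda$ annihilates $\hat Q^*\hat P$, and $\rho$ annihilates $\hat P^*\hat Q$. Applying $\lambda\rho$ to \eqref{eq:top} gives $\rho(\hat s)^*\rho(\hat s)=0$, so $\rho(\hat s)=0$. Applying only $\rho$ then gives $\hat Q^*\rho(\hat P)=0$. Taking adjoints and using left independence, we get $\rho(\hat P)=0$. This proves the claim.

Write $\hat s=C\hat Q$ and $\hat P=R\hat Q$. We may take column $j$ of $C$ homogeneous of degree $\delta/2-\deg q_j$, with $C=0$ for odd $\delta$, and $R_{ij}$ homogeneous of degree $\delta-\deg q_i-\deg q_j$. By \eqref{eq:top}, $\hat Q^*(R+R^*-C^*C)\hat Q=0$. Left independence, used twice, yields $R+R^*=C^*C$.

Extend $C$ and $R$ by zeros at the indices outside $\Lambda$, and put $K=\frac12(R-R^*)$. The translation $E_{-C,-K}$ replaces $P$ by $P+R^*Q-C^*s$. This fixes $p_i$ for $i\notin\Lambda$. For $i\in\Lambda$ the new entry has degree at most $\delta-\deg q_i=\deg p_i$, and its part of that degree is entry $i$ of $(R+R^*-C^*C)\hat Q=0$.
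\end{proof}

\subsection{Division with Remainder}

For $m=1$ the independence hypothesis is automatic.

\begin{lemma}\label{lem:div}
Let $m=1$, and let $(p,q,s)$ be a solution with $q\neq0$. There are unique $c\in F^N$ and $k=-k^*\in F$, and a unique solution $(h,q,t)$, such that
\[
(p,q,s)=E_{c,k}(h,q,t),\qquad \deg h<\deg q.
\]
Moreover $\deg t<\deg q$.
\end{lemma}

\begin{proof}
In the orbit of $(p,q,s)$ under translations choose $(h,q,t)$ with $\deg h$ minimal. Lemma \ref{lem:step} shows that $\deg h<\deg q$. By (F1) this inequality implies $\deg t<\deg q$.

For uniqueness, suppose that $E_{b,l}(h,q,t)$ also has first component of degree less than $\deg q$. Then $\deg(t+bq)<\deg q$, so $b=0$. Now $\deg(h+lq)<\deg q$ gives $l=0$.
\end{proof}

\subsection{Several Generators}

For general $m$ we need two more invertible operations that preserve solutions. An \df{exchange} swaps $p_i$ and $q_i$ for one $i$. A \df{shear} is given by an index $i$ and polynomials $b_j$, $j\neq i$. It replaces
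\begin{equation}\label{eq:shear}
q_i\ \text{ by }\ q_i-\sum_{j\neq i}b_jq_j,\qquad p_j\ \text{ by }\ p_j+b_j^*p_i\quad(j\neq i),
\end{equation}
which leaves $Q^*P$ unchanged. The \df{weight} of a solution is the sum of $1+\deg a$ over the nonzero entries $a$ of $P$ and $Q$.

\begin{theorem}\label{thm:several}
Every solution of weight $\omega$ arises from a triple $(P_0,0,0)$ by exchanges and at most $\omega$ shears and translations.
\end{theorem}

\begin{proof}
We induct on $\omega$. After exchanges, $\deg q_i\leq\deg p_i$ for all $i$. If $Q=0$, then $s=0$ and we are done. Otherwise let $\Lambda$ be as in Lemma \ref{lem:step}. If the $q_i'$, $i\in\Lambda$, are left independent, then a translation lowers the weight.

If they are not, (F2) gives an $i\in\Lambda$ with $q_i'=\sum_{j\in\Lambda\setminus\{i\}}b_jq_j'$, where $b_j$ is zero or homogeneous of degree $\deg q_i-\deg q_j=\deg p_j-\deg p_i$. Put $b_j=0$ for $j\notin\Lambda$. The shear \eqref{eq:shear} lowers $\deg q_i$ and raises no $\deg p_j$, so it lowers the weight.
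\end{proof}

\section{Principal Left Ideals}\label{sec:principal}

Throughout this section $m=1$. We show that repeated division produces a Routh matrix, and deduce Theorems \ref{thm:main} and \ref{thm:sharp}.

\subsection{Continuants}

Let $A$ be a Routh matrix with parameters $(c_i,k_i)$. Put $e_{-1}=0$ and $t_i=\sum_{j=1}^ic_je_{j-1}$, so that $t_0=0$. By \eqref{eq:param}, the recursion \eqref{eq:cont} reads $e_i=a_{ii}e_{i-1}+c_i^*t_{i-1}+e_{i-2}$. In other words,
\begin{equation}\label{eq:rec}
(e_i,e_{i-1},t_i)=E_{c_i,k_i}(e_{i-2},e_{i-1},t_{i-1})\qquad(1\leq i\leq n).
\end{equation}

\begin{lemma}\label{lem:cont}
For $0\leq i\leq n$ the triple $(e_i,e_{i-1},t_i)$ is a solution, $e_i'=a_{ii}'\cdots a_{11}'$, and both $e_{i-1}$ and $t_i$ have degree less than $\deg e_i$. Moreover, $t_n\neq0$ if and only if $A$ is lossy.
\end{lemma}

\begin{proof}
The first sentence holds for $(e_0,e_{-1},t_0)=(1,0,0)$. Assume it for $i-1$. Then \eqref{eq:rec} shows that $(e_i,e_{i-1},t_i)$ is a solution. By (F1), $2\deg c_i\leq\deg a_{ii}$. Hence $c_i^*t_{i-1}$ and $e_{i-2}$ have smaller degree than $a_{ii}e_{i-1}$, and $e_i'=a_{ii}'e_{i-1}'$. Since $a_{ii}$ is nonconstant, $\deg e_{i-1}<\deg e_i$, and (F1) gives $\deg t_i<\deg e_i$.

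If all $c_i$ vanish, so does $t_n$. Otherwise let $i$ be the last index with $c_i\neq0$. Then $t_n=t_{i-1}+c_ie_{i-1}$ is nonzero, because $\deg t_{i-1}<\deg e_{i-1}$.
\end{proof}

In the next statement we allow the empty Routh matrix, with $n=0$.

\begin{theorem}\label{thm:solutions}
The solutions of $q^*p+p^*q=s^*s$ with $\deg q<\deg p$ are exactly the triples
\[
(p,q,s)=(e_nf,\ e_{n-1}f,\ t_nf),
\]
where $f\neq0$ and $e_i,t_i$ come from the parameters of a Routh matrix of size $n\geq0$. The solution determines $n$, $f$ and the parameters.
\end{theorem}

\begin{proof}
These triples are solutions with $\deg q<\deg p$ by Lemma \ref{lem:cont}. For the converse and uniqueness we induct on $\deg p$. If $q=0$, then $s=0$, and the only choice is $n=0$, $f=p$.

If $q\neq0$, write $(p,q,s)=E_{c,k}(h,q,t)$ as in Lemma \ref{lem:div}. The polynomial $\frac12c^*c+k$ is nonconstant, since otherwise $c$ is constant and $\deg p\leq\deg q$. By induction, $(q,h,t)=(e_{n-1}f,e_{n-2}f,t_{n-1}f)$ for some $n\geq1$ and parameters $(c_i,k_i)_{i<n}$. Put $(c_n,k_n)=(c,k)$. Translations commute with right multiplication by $f$, so \eqref{eq:rec} gives the required form.

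In any such representation, \eqref{eq:rec} for $i=n$, multiplied on the right by $f$, is a division as in Lemma \ref{lem:div}. So $(c_n,k_n)$ and $(q,h,t)$ are determined, and uniqueness follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose $p=[A]f$ with $A$ a lossy Routh matrix. The degree formula follows from Lemma \ref{lem:cont}. By the same lemma, $q=e_{n-1}f$ and $s=t_nf$ satisfy
\[
s^*s=q^*p+p^*q\in Fp+(Fp)^*,\qquad s\neq0,\qquad\deg s<\deg p.
\]
Nonzero elements of $Fp$ have degree at least $\deg p$. Hence $s\notin(Fp)^N$, and $Fp$ is non-real.

Conversely, suppose $s^*s=ap+p^*b$ with $a,b\in F$ and $s\notin(Fp)^N$. Averaging with the adjoint equation shows that $(u,p,s)$ is a solution for $u=\frac12(a^*+b)$. Lemma \ref{lem:div}, with divisor $p$, gives $(u,p,s)=E_{c,k}(q,p,t)$ with $\deg q<\deg p$. Here $t=s-cp\neq0$. By Theorem \ref{thm:solutions}, applied to $(p,q,t)$, we have $p=e_nf$ and $t=t_nf$ for some Routh matrix $A$. Since $t_n\neq0$, this matrix is nonempty and lossy. \qed

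\begin{example}
The polynomials in \cite[Proposition 3.15]{CHKMN} are those given by matrices of size one. The other family found there, in \cite[Proposition 3.17]{CHKMN}, is $p=(\sigma+k_2)k_1+\gamma$. Here $\sigma$ is a nonzero sum of squares, $k_1\neq0$ and $k_2$ are antisymmetric, $\sigma+k_2$ is nonconstant and $\gamma\in\R$. For $\gamma\neq0$ we have $p=[A]\gamma$ with
\[
A=\begin{bmatrix}k_1/\gamma&-1\\1&\sigma+k_2\end{bmatrix}.
\]
The polynomial $xx^*-(x^*)^2+2x+4$ is said in \cite[Example 3.18]{CHKMN} to lie outside both families. In fact it equals $(2+x-x^*)(2+x^*)$, so size one suffices. The next proof supplies polynomials that do lie outside them.
\end{example}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $M$ be the tridiagonal $d\times d$ matrix with $-1$ above the diagonal, $1$ below it, and diagonal
\[
1+x_2-x_2^*,\quad x_1-x_1^*,\quad\dots,\quad x_1-x_1^*.
\]
Then $M+M^*=\operatorname{diag}(2,0,\dots,0)$. So $p=[M]$ has degree $d$, and $Fp$ is non-real.

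\smallskip
{\sc Step 1}: $p$ is irreducible. Map $F$ to the commutative ring $\R[t,y]$ by sending $x_1$ to $t$, $x_2$ to $y$ and all other letters to $0$. The image of $p$ is $u_d(t)(1+y)+u_{d-1}(t)$, where $u_0=0$, $u_1=1$ and $u_i=tu_{i-1}+u_{i-2}$. It is linear in $y$, and $u_d,u_{d-1}$ are coprime, so it is irreducible. It also has degree $d$. Hence the map preserves the degrees of both factors in any factorization of $p$, and one of them must be constant.

\smallskip
{\sc Step 2}: a winding number. We use the classical hodograph argument; cf.~\cite{Bar}. For $\tau\in\R$ let $\varphi_\tau\colon F\to\C$ be the $*$-homomorphism with $\varphi_\tau(x_j)=\mathrm i\tau/2$ for all $j$. If $B$ is the constant part of $M$, then $\varphi_\tau(p)=\det(\mathrm i\tau+B)$.

Let $Bv=\mu v$ with $0\neq v\in\C^d$. Then $v_1\neq0$, for otherwise the rows of this equation give $v_2=\dots=v_d=0$ in turn. Also $\operatorname{Re}\mu\,\|v\|^2=|v_1|^2$. Thus all eigenvalues of $B$ have positive real part. Consequently $\varphi_\tau(p)$ never vanishes, and its argument increases by $d\pi$ as $\tau$ runs through $\R$.

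Now let $p=[A]f$ with $A$ a Routh matrix of size $n\geq1$. By Step 1, $f$ is constant, so $\det\varphi_\tau(A)=\varphi_\tau(p)/f$. Since $A$ is accretive, the eigenvalues of $\varphi_\tau(A)$ lie in the closed right half-plane, and they are nonzero. The sum of their principal arguments is a continuous argument of $\det\varphi_\tau(A)$ with values in $[-n\pi/2,n\pi/2]$. Hence $d\pi\leq n\pi$. By Theorem \ref{thm:main}, $n=d$. \qed

\subsection{Two Consequences}

\begin{cor}\label{cor:adjoint}
If $p$ is irreducible, then $Fp$ is real if and only if $Fp^*$ is real.
\end{cor}

\begin{proof}
If $Fp$ is non-real, then $p$ is a scalar multiple of $[A]$ for a lossy Routh matrix $A$. Reversing the order of the rows and columns of $A^*$ gives another lossy Routh matrix $\tilde A$. By \eqref{eq:cont},
\[
[A]=\sum_{0=i_0<i_1<\dots<i_r=n}a_{i_r,\,i_{r-1}+1}\cdots a_{i_1,\,i_0+1}.
\]
Taking adjoints shows that $[A]^*=[\tilde A]$. So $Fp^*$ is non-real, and the converse follows by symmetry.
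\end{proof}

Irreducibility is needed. By Theorem \ref{thm:old}, the word $x_1^*x_1x_2$ generates a non-real ideal, while its adjoint generates a real one.

\begin{cor}\label{cor:lead}
Let $p$ be nonconstant. Suppose that $p'$ is not a product $rw$ of nonconstant homogeneous polynomials with $r$ accretive. Then $Fp$ is non-real if and only if one of $\pm(p+p^*)$ is a nonzero sum of squares.
\end{cor}

\begin{proof}
If $Fp$ is non-real, then \eqref{eq:main} gives $p'=a_{nn}'\cdots a_{11}'f'$. The factor $r=a_{nn}'$ is accretive, because $r+r^*$ is $0$ or $(c_n')^*c_n'$. So $n=1$ and $f$ is constant, as required. Conversely, the condition says that $p$ or $-p$ is a lossy Routh matrix of size one.
\end{proof}

\section{Arbitrary Left Ideals}\label{sec:all}

We now drop all assumptions on the generators. Let $I$ be a proper left ideal, and fix a degree-lexicographic order.

A word is \df{normal} if it is not the leading word of an element of $I$. Suffixes of normal words are normal, and the span $\cN$ of the normal words satisfies $F=I\oplus\cN$. If $z$ is a letter, $w$ is normal and $zw$ is not, then exactly one element of $I$ lies in $zw+\cN$. These elements form the reduced left Gr\"obner basis $\cB$, and they generate $I$. Let $W$ be the span of all $\partial_wb$ with $b\in\cB$ and $w$ a nonempty word. Then $W\subseteq\cN$.

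\subsection{Proof of Theorem \ref{thm:all}}

Suppose that $A$, of size $n$, and $f$ are as in the theorem. For each letter $z$ and word $w$,
\[
A_z\,\partial_wf=\partial_{zw}(Af)-A_0\,\partial_{zw}f,\qquad\partial_{zw}(Af)\in W^n .
\]
By nondegeneracy, the matrix obtained by stacking the $A_z$ has a left inverse. Since $\partial_wf=0$ for long $w$, downward induction on the length gives $\partial_wf\in W^n$ for all $w$. In particular,
\begin{equation}\label{eq:fW}
f\in W^n .
\end{equation}
Write $A+A^*=C^*C$ with a real matrix $C\neq0$. Then $s=Cf$ is nonzero and has entries in $\cN$, while $s^*s=f^*(Af)+(Af)^*f\in I+I^*$. So $I$ is non-real.

Conversely, suppose $s^*s\in I+I^*$ with $s\notin I^N$. Subtracting an element of $I^N$, we may assume $0\neq s\in\cN^N$. As $s^*s$ is symmetric, it equals $h+h^*$, where $h$ lies in the left ideal generated by a finite set $\cB_0\subseteq\cB$.

\smallskip
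{\sc Step 1}: linearization. Let $v$ be the column of all normal words up to a length that bounds the degrees of $s$ and of the elements of $\cB_0$. Write $s=Cv$ with a real matrix $C\neq0$. Let $\eps_w$ be the unit row with $\eps_wv=w$. Form a pencil $L=L_0+L'$, $L'=\sum_zL_zz$, with the rows
\begin{alignat*}{2}
&z\eps_w-\eps_{zw}&\qquad&\text{for each nonempty word $zw$ in $v$},\\
&z\eps_w-\textstyle\sum_u\lambda_u\eps_u&&\text{for each $zw-\textstyle\sum_u\lambda_uu\in\cB_0$, with all $u$ normal}.
\end{alignat*}
The entries of $Lv$ lie in $\cB\cup\{0\}$. The rows $z\eps_w$ of $L'$ are distinct, hence linearly independent. So there are real matrices $R_z$ such that $\sum_zL_zR_z$ is the identity.

Let $\mathcal L$ be the left $F$-module generated by the rows of $L$. By induction on the length, $w\eps_1-\eps_w\in\mathcal L$ for each word $w$ in $v$. It follows that $b\eps_1\in\mathcal L$ for $b\in\cB_0$. Thus $h\eps_1=\eta L$ and $C=s\eps_1+YL$ for some matrices $\eta,Y$ over $F$. Therefore
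\begin{equation}\label{eq:D}
C^*C=DL+L^*D^*
\end{equation}
holds with $D=\eps_1^*\eta+\eps_1^*s^*Y+\frac12L^*Y^*Y$.

\smallskip
{\sc Step 2}: $D$ can be taken constant. Choose $D$ of least degree satisfying \eqref{eq:D}, and suppose $\deg D\geq1$. Then $D'L'+(L')^*(D')^*=0$. Write $(D')^*=\sum_zG_zz$. Comparing last letters gives $D'L_z=-(L')^*G_z$. Hence $D'=(L')^*Z$ with $Z=-\sum_zG_zR_z$, which is homogeneous of degree $\deg D-1$.

Now $(L')^*(Z+Z^*)L'=0$. Comparing first and last letters gives $L_y^*(Z+Z^*)L_z=0$ for all letters $y,z$, so $Z+Z^*=0$. Then $D-L^*Z$ also satisfies \eqref{eq:D} and has smaller degree, a contradiction.

\smallskip
{\sc Step 3}: compression. Factor the nonzero real matrix $D$ as $UB$, where $U$ has orthonormal columns and $B$ has independent rows. Let $\Pi=1-UU^*$. Since $\Pi D=0$, equation \eqref{eq:D} gives first $C\Pi=0$ and then $DL\Pi=0$. So $BL\Pi=0$. Put
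\[
A=BLU,\qquad f=U^*v.
\]
The entries of $f$ are linearly independent. Since $AU^*=BL$, the entries of $Af=BLv$ lie in the span of $\cB$. By \eqref{eq:D}, $A+A^*=(CU)^*(CU)$, and this is nonzero because $C=CUU^*$.

Finally, the linear part $BL'$ of $AU^*$ has independent rows, so the linear part of $A$ does too. As $A+A^*$ is constant, $A_z^*=-A_{z^*}$ for all $z$. Hence $\bigcap_z\ker A_z=\bigcap_z\ker A_z^*=0$. \qed

\subsection{Finitely Generated Ideals}

The Euclidean algorithm replaces the pencil by a number of steps that does not depend on $g$.

\begin{cor}
Suppose $\cB$ consists of $m$ polynomials of degree at most $d$, arranged in a column $P$. Then $I$ is non-real if and only if a triple $(P,Q,s)$ with $0\neq s\in\cN^N$ arises from some $(P_0,0,0)$ by exchanges and at most $m(2d+1)$ shears and translations.
\end{cor}

\begin{proof}
Such a triple is a solution, so it shows that $I$ is non-real. Conversely, take $A$ and $f$ from Theorem \ref{thm:all}. Write $Af=GP$ and $A+A^*=C^*C$ with real matrices $G$ and $C$. Then $(P,G^*f,Cf)$ is a solution. By \eqref{eq:fW}, $0\neq Cf\in\cN^N$ and $\deg f<d$. So the weight is at most $m(d+1)+md$, and Theorem \ref{thm:several} applies.
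\end{proof}

\section{Principal Ideals with a Generator of Small Degree}\label{sec:small}

We finish by making Theorem \ref{thm:main} concrete in degree two, and by showing what its condition can encode in degree four.

\subsection{Quadratics}

The case $g=1$ of the following is the subject of \cite[Section 4]{CHKMN}.

\begin{prop}
Let $\deg p=2$. Then $Fp$ is non-real if and only if at least one of the following holds, where $k,k_1,k_2$ denote nonzero elements of the span of $x_1-x_1^*,\dots,x_g-x_g^*$.
\begin{enumerate}[\rm(1)]
\item One of $\pm(p+p^*)$ is a nonzero sum of squares.
\item $p=(1+k)f$ with $\deg f=1$.
\item $p$ is a scalar multiple of $k_2k_1+\alpha_2k_1+\alpha_1k_2+\beta$, where
\[
\alpha_1,\alpha_2,\beta\geq0,\qquad\alpha_1+\alpha_2>0,\qquad\beta+\alpha_1\alpha_2>0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
In \eqref{eq:main} the degrees of the diagonal entries are $(2)$, $(1)$ or $(1,1)$. An accretive polynomial of degree one has the form $\alpha+k$ with $\alpha\geq0$. So the first two patterns give exactly (1) and (2).

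For the third pattern, $f$ and the $c_i$ are constant, and $a_{ii}=\alpha_i+k_i$ with $\alpha_i=\frac12\|c_i\|^2$ not both zero. Then $[A]$ has the form in (3), with
\[
\beta=\alpha_1\alpha_2+1+c_2^*c_1\geq(1-\sqrt{\alpha_1\alpha_2})^2 .
\]
This implies the remaining inequalities. Conversely, given (3), put $\rho=(\sqrt\beta+\sqrt{\alpha_1\alpha_2})^{-2}$ and
\[
A=\begin{bmatrix}\alpha_1+k_1&-1\\ \rho(\beta-\alpha_1\alpha_2)&\rho(\alpha_2+k_2)\end{bmatrix}.
\]
Then $A+A^*=C^*C$ for the nonzero row $C=(\sqrt{2\alpha_1},\,-\sqrt{2\rho\alpha_2})$, and $p$ is a scalar multiple of $[A]$.
\end{proof}

\subsection{Quartics}

Any test for the reality of principal ideals must be able to decide the following linear matrix inequalities.

\begin{prop}
Let $B_0,\dots,B_m$ be real symmetric $g\times g$ matrices, with $m\geq2$ and $B_1,\dots,B_m$ linearly independent. Put
\[
b_i=\sum_{j,l}(B_i)_{jl}\,x_j^*x_l,\qquad p=b_1^2+\dots+b_m^2+2b_0+1.
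\]
Then $Fp$ is non-real if and only if $B_0+\sum_{i=1}^m\lambda_iB_i\succeq0$ for some $\lambda\in\R^m$ with $\|\lambda\|\leq1$.
\end{prop}

\begin{proof}
We check the hypothesis of Corollary \ref{cor:lead}. Suppose $p'=rw$ with nonconstant homogeneous factors and $r$ accretive. The tensor $\sum_{i\geq1} b_i\otimes b_i$ has rank $m\geq2$, so $\deg r\neq2$. Thus $\deg r$ is odd, and $r$ is antisymmetric by (F1). But every word of $r$ begins and ends with a starred letter, so $r$ and $r^*$ have no word in common, a contradiction. Since $p=p^*$ and $p(0)=1$, the corollary shows that $Fp$ is non-real exactly when $p$ is a sum of squares.

If $\lambda$ is as stated, then
\[
p=\sum_{i=1}^m(b_i-\lambda_i)^2+2\Big(b_0+\sum_{i=1}^m\lambda_ib_i\Big)+1-\|\lambda\|^2
\]
is a sum of squares.

Conversely, let $p=s^*s$, and split $s=s_0+s_1+s_2$ into homogeneous parts. Let $b$ be the column of $b_1,\dots,b_m$. From $s_2^*s_2=b^*b$ we see that the coefficient matrices $G$ of $s_2$ and $G_0$ of $b$ satisfy $G^*G=G_0^*G_0$. As $G_0$ has independent rows, $s_2=Ub$ for a real isometry $U$. Put $\lambda=-U^*s_0$, so that $\|\lambda\|\leq\|s_0\|=1$. The terms of degree two give $2(b_0+\sum_i\lambda_ib_i)=s_1^*s_1$. Comparing coefficients of $x_j^*x_l$ shows that $B_0+\sum_i\lambda_iB_i\succeq0$.
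\end{proof}

\end{document}
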